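# Amplitude of jump motion signatures beyond the Debye-Waller factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intermediate scattering function (ISF) of a classical Langevin particle in a strongly corrugated periodic potential ends in an exponential tail. Townsend and Ellis estimated the amplitude of the tail as an anharmonic Debye-Waller factor, by assuming that the conditional probability factorizes. Here the amplitude is derived without that assumption, for one well per unit cell in any number of dimensions. The error of the Debye-Waller estimate is proved to be at most the Arrhenius factor times a power of the temperature, uniformly in the momentum transfer and the friction. At fixed friction the leading correction is found explicitly. It consists of the dephasing rate multiplied by a transition path time, and a form factor of the noiseless descent from the barrier. The correction changes sign at the first diffraction condition of a sinusoidal potential, as seen in earlier simulations. Finally, an exact sum rule, valid at every temperature and friction, relates the slopes of the amplitude at the diffraction conditions to the diffusion coefficient.

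## I. Introduction

An adsorbate on a cold crystal surface spends most of its time vibrating in a well, and occasionally hops to another. Helium spin echo measurements resolve both motions through the ISF $I(K,t)$, where $K$ is the surface-parallel momentum transfer [1]. The long-time data are usually reduced to a decay $A(K)e^{-\alpha(K)t}$. The Chudley-Elliott model [2] relates $\alpha$ to the jump rates, but has no intra-cell motion and therefore gives $A=1$.

Townsend and Ellis [3] proposed that $A(K)$ is the Debye-Waller factor of the canonical distribution in one cell. They assumed both the exponential form of the tail and a factorization of the conditional probability, and showed that the result is exact at the diffraction conditions. Their simulations agreed well with it over two decades of friction. They also reported a small systematic residual, changing sign at the first diffraction condition, and left its explanation open.

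Formally exact treatments of the problem, by Bloch eigenfunctions or continued fractions, have a long history [4,5]. Recent versions give the overdamped ISF in cosine and tilted cosine potentials, with the eigenfunctions found numerically [6,7]. A recent memory-equation theory describes the amplitude for interacting adsorbates, but starts from a lattice model [8]. The Kramers-Langer formula for the *rate* [9] is now rigorously established [10–12]. To our knowledge, these works give neither an error bound for the *amplitude* that is uniform in the friction, nor its leading correction.

The present work supplies both. Section II proves the uniform bound, Eq. (14), and then derives the correction, Eq. (31), which is the main result. When all barriers are equivalent, its dominant part is
$$A(K)-A_{\rm DW}(K)\sim\alpha(K)\,\tau ,$$
where $\tau$ is the duration of a barrier crossing. The section ends with the sum rule, Eq. (34). Section III applies the results to the two potentials simulated in Ref. 3.

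Two tools are borrowed: the modified norm of Dolbeault, Mouhot and Schmeiser [13,14], and the refinement of Kramers' error function ansatz by Bony, Le Peutrec and Michel [11]. Such tools have been combined before to calculate rates [15]. The additional step needed for the amplitude is to follow the particle after it leaves the barrier.

## II. Vibration-jump diffusion

A particle of unit mass moves in $d$ dimensions according to
$$dx=v\,dt,\qquad dv=-\nabla V(x)\,dt-\gamma v\,dt+\sqrt{2\gamma\theta}\,dW_t, \tag{1}$$
where $\theta=k_BT$, $\gamma>0$, and $W_t$ is a Wiener process. The potential is smooth and periodic, with nondegenerate stationary points. It has one local minimum per cell, placed at $x=0$ with $V(0)=0$.

Let $E_b$ be the lowest value of $V$ at any other stationary point. The region $V<E_b$ then consists of disjoint lattice translates of one well $\mathcal W$. We choose a unit cell $S$ containing $\mathcal W$, and normalize $p(x)\propto e^{-V/\theta}$ on it. The estimate of Ref. 3 is
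$$A_{\rm DW}(K)=|F(K)|^2,\qquad F(K)=\int_S p(x)e^{iK\cdot x}\,dx. \tag{2}$$

In Sections II A–C, $\theta$ lies below a threshold that depends only on $V$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, also depend only on $V$.

### A. Classical ISF

The backward generator of Eq. (1) is
$$L=L_H+\gamma L_B,\qquad L_H=v\cdot\nabla_x-\nabla V\cdot\nabla_v,\qquad L_B=\theta\Delta_v-v\cdot\nabla_v. \tag{3}$$
We let it act on Bloch functions, which obey $f(x+R,v)=e^{iK\cdot R}f(x,v)$ for all lattice vectors $R$. The inner product is $\langle f,f'\rangle=\int f^*f'\,d\mu$, where $d\mu\propto e^{-H/\theta}dx\,dv$ is the canonical distribution in one cell and $H=v^2/2+V$. The associated norm is $\|f\|$, and $\|f\|_1=\int|f|\,d\mu$. Operator identities can be checked on smooth functions whose derivatives grow polynomially in $v$, since these form a dense set preserved by $e^{tL}$.

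With $e_K=e^{iK\cdot x}$, the ISF is
$$I(K,t)=\langle e_K,e^{tL}e_K\rangle. \tag{4}$$
A tilde denotes velocity reversal, $\tilde f(x,v)=f(x,-v)$, so that detailed balance reads $L^\dagger\tilde f=\widetilde{Lf}$. We also need the step function $\sigma(x)$, equal to $e^{iK\cdot R}$ in the cell $S+R$. It satisfies $\langle e_K,\sigma\rangle=F^*$.

### B. Separation of time scales

We first show that the ISF has exactly one slow component, and express its amplitude through a trial function.

Let $L_S=\theta\Delta-\nabla V\cdot\nabla$ act on Bloch functions of $x$ alone, and let $\phi_S$ be the normalized ground state of $-L_S$. The second eigenvalue of $-L_S$ is at least $c$, by the following standard localization argument [16].

The operator is unitarily equivalent to $-\theta\Delta+|\nabla V|^2/4\theta-\Delta V/2$. Separating off balls of radius $\theta^{2/5}$ around the stationary points by a partition of unity changes its quadratic form by $O(\theta^{1/5})$. So does the harmonic approximation within the balls. Outside them the effective potential exceeds $c\theta^{-1/5}$. At a stationary point with Hessian eigenvalues $h_i$, the harmonic levels are $\sum_i[|h_i|(n_i+\frac12)-h_i/2]$, independently of $K$. Only the ground level at the minimum vanishes, so the min-max principle gives the claim.

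To transfer this gap to $L$, let $P$ denote the Maxwellian average over $v$. Then $PL_HP=0$ and $PL_H^2P=L_SP$. Following Refs. 13 and 14, define
$$B=L_H(1-L_S)^{-1}P,\qquad [f,f']=\langle f,f'\rangle-\eta\langle Bf,f'\rangle-\eta\langle f,Bf'\rangle. \tag{5}$$
Since $\|B\|\le\frac12$, we have $\frac12\|f\|^2\le[f,f]\le\frac32\|f\|^2$ for $0\le\eta\le\frac12$. Put
$$f_0=(1-L_S)^{-1}Pf,\quad f_1=(1-P)f,\quad m_0^2=\|L_Hf_0\|^2+\|L_Sf_0\|^2,\quad m_1=\|f_1\|.$$
Using $L_BL_Hf_0=-L_Hf_0$, we find
$$\langle Bf,Lf\rangle=m_0^2-\langle(1-P)L_H^2f_0,f_1\rangle-\gamma\langle L_Hf_0,f_1\rangle. \tag{6}$$
Averaging over $v$ and integrating by parts in $x$ gives
$$\|(1-P)L_H^2f_0\|^2=2\theta^2\|\nabla\nabla f_0\|^2=2\|L_Sf_0\|^2-2\theta\langle\nabla f_0,V''\nabla f_0\rangle\le Cm_0^2 .$$
Also $\langle f,L_Bf\rangle\le-m_1^2$. Finally, $BLf=L_H(1-L_S)^{-1}PL_Hf_1$ has zero velocity average and norm at most $m_1$, so $|\langle f,BLf\rangle|\le m_1^2$. Together these give
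$$\mathrm{Re}[f,Lf]\le-(\gamma-\eta)m_1^2-\eta m_0^2+\eta(C+\gamma)m_0m_1 .$$
If $\eta$ is a small enough multiple of $\gamma/(1+\gamma^2)$, the right side is at most $-\frac{\eta}{2}(m_0^2+m_1^2)$. The gap of $L_S$ then yields
$$\mathrm{Re}[f,Lf]\le-g\|f_\perp\|^2,\qquad g=\frac{c\gamma}{1+\gamma^2}, \tag{7}$$
where $f_\perp$ is the part of $f$ orthogonal to $\phi_S$.

Now suppose that a trial function $\chi$ has $\frac12\le\|\chi\|\le2$, and that $\varepsilon=\|L\chi\|/g$ is sufficiently small. Such functions are constructed below. By Eq. (7), both $\chi$ and $\tilde\chi$ lie within $O(\sqrt\varepsilon)$ of a multiple of $\phi_S$.

Take a complex number $w$ on the circle $|w|=\rho=g/10$, and suppose that a unit vector $f$ has $\|(L-w)f\|\le\rho/2$. Equation (7) gives $\|f_\perp\|^2\le9/40$. The identity
$$w\langle\tilde\chi,f\rangle=\langle\widetilde{L\chi},f\rangle-\langle\tilde\chi,(L-w)f\rangle$$
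gives $|\langle\phi_S,f\rangle|\le\frac12+O(\sqrt\varepsilon)$. These two bounds contradict $\|f\|=1$. The same reasoning applies to $L^\dagger$, so the resolvent exists on the circle and has norm at most $2/\rho$.

The spectral projector $\Pi=(2\pi i)^{-1}\oint(w-L)^{-1}dw$ therefore obeys
$$\|\Pi\|\le2,\qquad\|L\Pi\|\le g/5,\qquad\|\chi-\Pi\chi\|\le20\varepsilon .$$
The last bound shows that $\Pi\ne0$. If its rank exceeded one, its range would contain a vector orthogonal to $\phi_S$, for which the second bound contradicts Eq. (7).

Hence $\phi=\Pi\chi$ is the only eigenfunction with eigenvalue inside the circle, $L\phi=-\alpha\phi$. The eigenvalue is real, because $\tilde\phi$ is an eigenfunction of $L^\dagger$ with the same eigenvalue. The kernel of $\Pi$ is orthogonal to $\tilde\phi$, so on it $\|f_\perp\|^2\ge\frac12[f,f]$, and Eq. (7) gives decay at the rate $g/2$. Thus, for all $t\ge0$,
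$$I(K,t)=Ae^{-\alpha t}+O(e^{-gt/2}),\qquad A=\frac{|M|^2}{N},\qquad M=\langle e_K,\phi\rangle,\qquad N=\langle\tilde\phi,\phi\rangle. \tag{8}$$

It remains to eliminate the unknown $\phi$. Since $\chi-\phi$ is orthogonal to $\tilde\phi$,
$$N=\langle\tilde\chi,\chi\rangle+O(\varepsilon^2),\qquad\alpha N=-\langle\tilde\chi,L\chi\rangle+O(g\varepsilon^2). \tag{9}$$
Replacing $\phi$ by $\chi$ in $M$ would give an error bound $O(\varepsilon)$, much larger than the effect we seek. Instead consider $G(t)=\langle e_K,e^{tL}\chi\rangle$, for which
$$G(t)=Me^{-\alpha t}+O(e^{-gt/2}),\qquad G'(t)=-\alpha Me^{-\alpha t}+O(ge^{-gt/2}).$$
We extrapolate the tangent at $t_*=4E_b/(g\theta)$ back to $t=0$. Its intercept is $G(0)+\int_0^{t_*}[G'(t)-G'(t_*)]\,dt$. With detailed balance, this gives
$$M=\langle e_K,\chi\rangle+\langle\tilde U,L\chi\rangle+O\big(\alpha^2t_*^2+\theta^{-1}e^{-2E_b/\theta}\big), \tag{10}$$
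$$U(z)=\int_0^{t_*}\mathbb E_z\big[e^{iK\cdot x(t)}-e^{iK\cdot x(t_*)}\big]\,dt. \tag{11}$$
Here $\mathbb E_z$ averages over trajectories started at $z=(x,v)$. In particular, $|U|\le2t_*$.

### C. Accuracy of the factorization approximation

Let $\zeta$ be a smooth function equal to 0 below 1 and to 1 above 2. We cut off $\sigma$ in energy at weak friction, and in position at strong friction:
$$\chi=\sigma\,\zeta\Big(\frac{E_b-H}{\theta}\Big)\quad(\gamma\le1),\qquad\chi=\chi_0+\frac{L_H\chi_0}{\gamma},\quad\chi_0=\sigma\,\zeta\Big(\frac{E_b-V}{\theta}\Big)\quad(\gamma>1). \tag{12}$$
Both functions are smooth, because $\sigma$ is constant in each well. In the first case $L\chi=\gamma L_B\chi$, and in the second $L\chi=\gamma^{-1}L_H^2\chi_0$. In either case,
$$|L\chi|\le Cg\theta^{-1}(1+v^2/\theta),\qquad|\chi-\sigma|\le C(1+|v|/\theta).$$

In the first case these functions vanish unless $H>E_b-2\theta$, and the bounds improve to $Cg/\theta$ and $C$, since $v$ is bounded wherever $\chi\neq0$. In the second case they vanish unless $V>E_b-2\theta$. Let $\mu_b$ be the canonical probability that $H>E_b-2\theta$. The partition function is at least $c\theta^d$, so $\mu_b\le C\theta^{-d}e^{-E_b/\theta}$. Integration gives
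$$\|\chi-\sigma\|_1+\|\chi-\sigma\|^2+\frac{\|L\chi\|_1}{g}\le\frac{C\mu_b}{\theta},\qquad\varepsilon^2\le\frac{C\mu_b}{\theta^2}. \tag{13}$$

Section II B therefore applies. Equations (9) and (10) show that $N-1$, $\alpha/g$ and $M-F^*$ are all $O(\theta^{-d-2}e^{-E_b/\theta})$. The friction cancels from the product $t_*\|L\chi\|_1$. We have proved that, **for every $K$ and every $\gamma>0$**, the ISF has the form (8), with
$$\boxed{\;|A(K)-A_{\rm DW}(K)|\le C\,\theta^{-d-2}\,e^{-E_b/\theta}.\;} \tag{14}$$
Neither $C$ nor the temperature threshold depends on $K$ or $\gamma$. The bound thus covers the Kramers turnover and the weak friction regime, where long jumps dominate.

### D. Contribution of barrier crossings

We now calculate the difference bounded in Eq. (14). The friction is fixed and $K$ lies in a bounded set. Constants may depend on both, and on the cell.

We assume in addition that every stationary point at height $E_b$ is a first-order saddle joining two different wells. Let $s_j$ be the saddles on the edge of $\mathcal W$, leading to the wells $\mathcal W+R_j$. The Hessian at $s_j$ has a negative eigenvalue $-\omega_j^2$, with unit eigenvector $n_j$ pointing into $\mathcal W$. Each exit $j$ has a reverse, with saddle $s_j-R_j$ and jump vector $-R_j$.

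The cell is cut along the ridges of the potential. That is, its boundary meets $V\le E_b$ only at the saddles, and near $s_j$ it is a smooth surface between $S$ and $S+R_j$, with normal $n_j$ at $s_j$.

Three quantities describe each exit. The first is the Kramers-Langer rate,
$$\Gamma_j=\frac{\lambda_j}{2\pi}\sqrt{\frac{\det V''(0)}{|\det V''(s_j)|}}\;e^{-E_b/\theta},\qquad\lambda_j=\sqrt{\omega_j^2+\gamma^2/4}-\frac\gamma2. \tag{15}$$
The second is a time, in which $\gamma_E$ is Euler's constant:
$$\tau_j=\frac1{\lambda_j}\ln\Big(2e^{\gamma_E}\,\frac{\gamma+2\lambda_j}{\gamma+\lambda_j}\,\frac{E_b}{\theta}\Big). \tag{16}$$
The third is built from the noiseless descent from the saddle,
$$\ddot x_j=-\gamma\dot x_j-\nabla V(x_j),\qquad x_j(t)=s_j+\frac{\sqrt{2E_b}}{\omega_j}\,n_je^{\lambda_jt}+O(e^{2\lambda_jt})\quad(t\to-\infty). \tag{17}$$
This orbit loses energy, so it stays in $\mathcal W$ and converges exponentially to the minimum. Its form factor is the convergent integral
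$$J_j(K)=\int_{-\infty}^0\big[e^{iK\cdot x_j(t)}-e^{iK\cdot s_j}\big]dt+\int_0^\infty\big[e^{iK\cdot x_j(t)}-1\big]dt. \tag{18}$$

We write $\delta_j=e^{iK\cdot R_j}-1$ and $\Gamma=\sum_j\Gamma_j$. The sign $\simeq$ means equality up to $O(\theta^{1/25}\Gamma)$, and $O(\theta^\infty)$ means smaller than every power of $\theta$. The index $j$ is dropped when one saddle is discussed.

#### 1. Trial function

Measure $z$ from the phase space point $(s,0)$, and put $y=n\cdot(x-s)$ and $u=n\cdot v$. Kramers' reaction coordinate
$$\xi_1=\sqrt{\lambda/\gamma}\,\big[u+(\gamma+\lambda)y\big] \tag{19}$$
grows at the rate $\lambda$ under the linearized flow $\dot z=\mathsf Bz$, and satisfies $\gamma|\nabla_v\xi_1|^2=\lambda$. As in Ref. 11, we correct it to a function $\xi=\xi_1+\dots+\xi_4$ for which
$$\mathcal E\equiv L\xi-\gamma\xi|\nabla_v\xi|^2=O\big((|z|+\sqrt\theta)^5\big). \tag{20}$$

Here $\xi_m$ is a polynomial in $z$ and $\theta$ of weight $m$, where $z$ has weight one and $\theta$ has weight two. Adding $\xi_m$ leaves the lower weights of $\mathcal E$ unchanged, and changes its part of weight $m$ by
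$$\big[\mathsf Bz\cdot\nabla_z-2\gamma\xi_1\nabla_v\xi_1\cdot\nabla_v-\lambda+\gamma\theta\Delta_v\big]\xi_m .$$
The linear vector field in the first two terms contracts $\xi_1$ at the rate $\lambda$, and agrees with $\mathsf B$ on the stable hyperplane $\xi_1=0$. All its eigenvalues therefore have negative real parts. The last term lowers the degree in $z$. The operator in brackets is thus invertible at each weight, and Eq. (20) can be solved successively. For the reverse exit we use the translate of $-\xi$.

Let $\mathcal G$ be the standard normal density and $\Psi(X)=\int_X^\infty\mathcal G$. Let $\kappa$ be a smooth even cutoff, equal to 1 on $[0,1]$ and decreasing to 0 at 2. Put $\ell=\theta^{2/5}$ and $\Lambda=\ell/\sqrt\theta$, and define
$$X=\frac{\xi}{\sqrt\theta},\qquad Y=\frac{\tilde\xi}{\sqrt\theta},\qquad h(X)=c_\theta\int_X^\infty\mathcal G(X')\,\kappa(X'/\Lambda)\,dX'. \tag{21}$$
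The constant $c_\theta=1+O(\theta^\infty)$ is fixed by $h(-\infty)=1$, so that $h(-X)=1-h(X)$. For $X>0$, the function $\nu(X)=-\kappa'(X/\Lambda)/\Lambda$ is a probability density on $[\Lambda,2\Lambda]$.

On the cone where the quadratic part of $H-E_b$ is nonpositive, $|u|\le\omega|y|$. Since $\omega<\gamma+\lambda$, the coordinates $y$, $\xi_1$ and $\tilde\xi_1$ have a common sign there, and moduli at least $c|z|$. The same holds on a slightly wider cone. Hence, for a small fixed $r$, each point with $C\ell\le|z|\le r$ satisfies one of two alternatives:

(i) $H-E_b\ge c|z|^2$;

(ii) $|X|,|Y|>2\Lambda$, and $h(X)=h(Y)=\mathbf 1_{x\notin S}$.

We take $\chi=1+\delta_jh(X)$ in the ball of radius $r$ about each saddle, extend it by the Bloch condition, and set $\chi=\sigma$ elsewhere. An exit and its reverse give the same definition. By the alternatives above, this function is smooth for $H<E_b+2E_1$, if the constant $E_1>0$ is small enough. We multiply it by a smooth energy cutoff, equal to 1 below $E_b+E_1$ and supported below $E_b+2E_1$.

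The cutoff region and the points of type (i) have weight $O(\theta^\infty\Gamma)$. Only the regions $|z|\le C\ell$ therefore contribute to the corrections below. Summing the half $X>0$ over all exits counts each such region exactly once.

#### 2. Integrals over the barrier region

In the region $|z|\le C\ell$ we use $X$, $Y$ and the transverse variables as coordinates. Since $\xi-\xi_1=O(\ell^2)$, replacing $\xi$ by $\xi_1$ and $H$ by its quadratic approximation changes the measure by a factor $1+O(\ell^3/\theta)=1+O(\theta^{1/5})$. With $k=1+2\lambda/\gamma$, direct substitution gives
$$u^2-\omega^2y^2=-\xi_1^2+\frac{(\tilde\xi_1-k\xi_1)^2}{k^2-1},\qquad d\xi_1\,d\tilde\xi_1=\omega\sqrt{k^2-1}\,dy\,du .$$
After the transverse Gaussian integrations, the measure becomes
$$d\mu_0=\frac{\Gamma_j}{\lambda}\exp\Big[\frac{X^2}2-\frac{(Y-kX)^2}{2(k^2-1)}\Big]\frac{dX\,dY}{\sqrt{k^2-1}}. \tag{22}$$
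It is invariant under $X\leftrightarrow Y$ and under $(X,Y)\to(-X,-Y)$. Its density in $X$ is $\Gamma_j/[\lambda\mathcal G(X)]$. At fixed $X$, the variable $Y$ is normal with mean $kX$ and variance $k^2-1$. The quadratic model also obeys (i) or (ii), so its integrals can be extended over all space.

We begin with the normalization. Using $\mathrm{Re}\,\delta_j=-|\delta_j|^2/2$,
$$\mathrm{Re}\,\tilde\chi^*\chi=1-(1-\cos K\cdot R_j)\,\Xi,\qquad\Xi=h(X)+h(Y)-2h(X)h(Y)\ge0. \tag{23}$$
At fixed $X$, the mean of $\Psi(Y)$ is $\Psi(X)$. The probability that $Y<0$ is $\Psi(bX)$, with $b=k/\sqrt{k^2-1}$. We exchange $X$ and $Y$ in the term $h(Y)$, and replace $h$ by $\Psi$ wherever the integral stays convergent. This gives
$$\frac{\lambda}{\Gamma_j}\int_{X>0}\Xi\,d\mu_0=\int_0^\infty\frac{2h(X)-2\Psi(X)^2+[1-2\Psi(X)]\Psi(bX)}{\mathcal G(X)}\,dX+O(\theta^\infty). \tag{24}$$

Three integrals evaluate the right side:
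$$\int_0^\infty\frac{\Psi(bX)}{\mathcal G(X)}dX=\frac12\ln\frac{b+1}{b-1},\qquad\int_0^\infty\frac{\Psi(X)\Psi(bX)}{\mathcal G(X)}dX=\frac12\ln\frac{b+1}{b},$$
$$\int_0^{X'}\frac{\Psi(X)-\Psi(X')}{\mathcal G(X)}dX=\ln X'+\frac{\gamma_E+\ln2}{2}+O(X'^{-2}).$$
The first two follow by differentiating in $b$. The third follows from $\Psi(X)/\mathcal G(X)=\int_0^\infty e^{-Xw-w^2/2}dw$. It applies because $h(X)=c_\theta\int_X^\infty\nu(X')[\Psi(X)-\Psi(X')]\,dX'$ for $X\ge0$.

The three terms in Eq. (24) are therefore $\int_0^\infty\nu\ln X^2\,dX+\gamma_E+\ln2$, then $-\ln2$, and then $\ln k$, up to $O(\theta^{1/5})$. Define
$$t_j(X)=\frac1{2\lambda_j}\ln\frac{(\gamma+\lambda_j)\theta X^2}{2\gamma E_b},\qquad\bar t_j=\int_0^\infty\nu(X)\,t_j(X)\,dX=O(|\ln\theta|).$$
Since $\langle\tilde\chi,\chi\rangle$ is real, we obtain
$$\langle\tilde\chi,\chi\rangle\simeq1-\sum_j\Gamma_j(1-\cos K\cdot R_j)(\tau_j+2\bar t_j). \tag{25}$$

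Next consider $\langle e_K,\chi-\sigma\rangle$. Near a saddle, $\chi-\sigma=\delta_j[h(X)-\mathbf 1_{x\notin S}]$. The indicator differs from $\mathbf 1_{X+Y<0}$ only in a slab $|y|=O(\ell^2)$, of weight $O(\theta^{3/10}\Gamma)$. The function $h(X)-\mathbf 1_{X+Y<0}$ is odd, so its integral against $\mu_0$ vanishes. Its modulus is at most $2\Xi$, whose integral is $O(\Gamma|\ln\theta|)$. The corrections to the measure, and the $O(\ell)$ variation of $e_K$, are therefore negligible, and
$$\langle e_K,\chi\rangle\simeq F^*. \tag{26}$$

Finally, the chain rule gives
$$L\chi=\delta_j\big[\theta^{-1/2}h'(X)\,\mathcal E+c_\theta\gamma|\nabla_v\xi|^2\,\mathcal G(X)\,\nu(X)\big]. \tag{27}$$
The first term has $L^1$ norm $O(\theta^{-1/2}\ell^5\Lambda\Gamma)=O(\theta^{7/5}\Gamma)$. It is negligible even when multiplied by $t_*=O(1/\theta)$. By Eq. (22), the second term on $X>0$ is $\delta_j$ times a positive source of mass $\Gamma_j[1+O(\theta^{1/5})]$, distributed in $X$ according to $\nu$.

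Both terms are $O(\theta^{3/2})$ pointwise in the region $|z|\le C\ell$. Hence $\varepsilon^2=O(\theta^{3/2}\Gamma)$, and the remainders in Eqs. (9) and (10) are negligible.

#### 3. Descent into the well

Equation (10) requires $U$ at the velocity-reversed source points. Apart from a fraction $O(\theta^\infty)$ of the source, $Y-kX$ and the transverse variables in thermal units are at most $\theta^{-1/20}$ in modulus. The exceptional fraction is negligible because $|U|\le2t_*$. Along the linearized descent, $\tilde\xi_1=\sqrt{\lambda\gamma}\,y$ and $\xi_1=k\tilde\xi_1$. Each remaining reversed point therefore lies within $C\theta^{9/20}$ of the orbit $(x_j,\dot x_j)$ at the time $t_0=t_j(X)$.

Start a trajectory from such a point at time $t_0$, and let $\Delta z(t)$ be its deviation from the orbit. Except with probability $O(\theta^\infty)$, the Wiener process varies by at most $\theta^{-1/20}$ on each unit interval up to $t_0+t_*$.

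The coefficients of the equation linearized about the orbit converge exponentially as $t\to\pm\infty$. By Gronwall's inequality, its propagator from $t'$ to $t$ is bounded by $Ce^{\lambda(t-t')}$ for $t'\le t\le0$, and by $Ce^{-c(t-t')}$ for $0\le t'\le t$. We apply variation of constants, integrating the noise by parts on each unit interval. The initial deviation and the noise contribute at most $C_1w(t)$ to $|\Delta z|$, where
$$w(t)=\theta^{9/20}e^{\lambda[\min(t,0)-t_0]}\le C\theta^{1/20}.$$
As long as $|\Delta z|\le2C_1w$, the nonlinear terms contribute only $O(\theta^{1/20}w)$. By continuity, $|\Delta z|\le2C_1w$ up to $t_0+t_*$. The integrand of Eq. (11) is consequently
$$e^{iK\cdot x_j(t_0+t)}-1+O(\theta^{1/20}).$$

We must check that this error does not accumulate over the long time $t_*$. Put $t_1=\ln^2\theta$. After an elapsed time $t_1$, the trajectory stays in a ball of radius $C\theta^{1/20}$ about the state of rest at the minimum. The preceding estimate, applied to that state, keeps any trajectory started in the ball within $O(\theta^{1/20})$ of it for a time $t_1$, except with probability $O(\theta^\infty)$.

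Now drive two such trajectories with the same noise. Their difference obeys a linear equation whose matrix is within $O(\theta^{1/20})$ of the stable matrix at the minimum, so it decays exponentially. Thus $e^{t_1L}e_K$ is constant over the ball, up to $O(\theta^\infty)$. By the Markov property, the integrand of Eq. (11) is $O(\theta^\infty)$ for $2t_1\le t\le t_*$. Integration gives
$$U=J_j-(e^{iK\cdot s_j}-1)\,t_j(X)+O(\theta^{1/20}\ln^2\theta). \tag{28}$$

#### 4. Amplitude

We insert Eqs. (26)–(28) into Eq. (10). On passing from an exit to its reverse, $\Gamma_j$ and $\bar t_j$ are unchanged, $\delta_j$ is conjugated, and $\delta_je^{-iK\cdot s_j}$ changes sign. Therefore
$$M\simeq F^*+\sum_j\Gamma_j\big[\delta_jJ_j^*-(1-\cos K\cdot R_j)\,\bar t_j\big]. \tag{29}$$
The mean of $h(Y)$ over the source is $O(\theta^\infty)$, so Eq. (9) also reproduces the familiar dephasing rate,
$$\alpha(K)\simeq\sum_j\Gamma_j(1-\cos K\cdot R_j). \tag{30}$$

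We now form $A=|M|^2/N$ from Eqs. (25) and (29), using $F=1+O(\sqrt\theta)$ in the correction terms only. The times $\bar t_j$, which depend on the arbitrary cutoff $\kappa$, cancel. The result is
$$\boxed{\;A(K)=A_{\rm DW}(K)+\sum_j\Gamma_j\Big\{(1-\cos K\cdot R_j)\,\tau_j+2\,\mathrm{Re}\big[(e^{-iK\cdot R_j}-1)J_j(K)\big]\Big\}+O\big(\theta^{1/25}e^{-E_b/\theta}\big).\;} \tag{31}$$
It holds in any dimension, for every fixed $\gamma>0$, uniformly for bounded $K$. The exponent $1/25$ has not been optimized.

### E. Interpretation as a transition path time

At strong friction, Eq. (16) reduces to Szabo's mean transition path time for a parabolic barrier [17]. The logarithmic law is known to persist with inertia [18]. Equation (31) shows that such a time enters the scattering amplitude. If all saddles are equivalent, its first correction is $\alpha\tau$, as though the decay began only after a delay $\tau$. The form factor term accounts for the phase scattered while the particle settles into the well.

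Since $J_j$ is independent of temperature, the logarithm dominates as $\theta\to0$:
$$A-A_{\rm DW}=e^{-E_b/\theta}\Bigg[\frac{\ln(E_b/\theta)}{2\pi}\sum_j\sqrt{\frac{\det V''(0)}{|\det V''(s_j)|}}\,(1-\cos K\cdot R_j)+O(1)\Bigg]. \tag{32}$$
The exponential factor in Eq. (14) is therefore optimal. At any fixed $K$ for which the sum is nonzero, the Debye-Waller factor underestimates the amplitude at low enough temperature.

The friction also cancels from the leading term, because it lowers the jump rate and lengthens the crossing by the same factor. Thus even the dominant error of the Debye-Waller estimate is independent of $\gamma$.

### F. Information contained in the slope of $A(K)$

At a reciprocal lattice vector $G$, the amplitude equals $A_{\rm DW}$ and is purely thermodynamic [3]. Its slope there contains dynamical information, which can be extracted for any smooth periodic potential at any $\theta,\gamma>0$.

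The second eigenvalue of $-L_S$ is positive at $K=G$ and continuous in $K$. Equations (7)–(9) therefore apply near $G$, with $g$ now depending on $\theta$. At $K=G$ we may take $\chi=1$, which shows that periodic functions of zero mean relax exponentially.

The standard corrector of homogenization theory [19], $\psi=\int_0^\infty e^{tL}v\,dt$, thus exists. It is real, has zero mean, and solves $L\psi=-v$. The diffusion tensor is $D_{ab}=\langle v_a,\psi_b\rangle$. Because $\gamma\theta\|\nabla_v\psi_b\|^2=D_{bb}$ is finite and the velocity distribution is Gaussian, the products $v_a\psi_b$ are square integrable.

For $K=G+q$, take $\chi=e^{iq\cdot x}(1+iq\cdot\psi)$. Then $L\chi=-e^{iq\cdot x}(q\cdot v)(q\cdot\psi)$, so $\varepsilon=O(q^2)$. It follows that $N=1+O(q^2)$ and $M=F(G)^*+iq\cdot\langle e_G,\psi\rangle+O(q^2)$. Hence
$$\nabla A(G)=2\,\mathrm{Re}\big[iF(G)\langle e_G,\psi\rangle\big]. \tag{33}$$

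Suppose that $V$ has inversion symmetry, so that $V=\sum_GV_G\cos(G\cdot x)$, with the sum over the whole reciprocal lattice. Then $F(G)$ is real, and $\nabla A(G)=2F(G)\langle\sin(G\cdot x),\psi\rangle$. The identity $L^\dagger v=\nabla V-\gamma v$ gives $\langle\partial_aV,\psi_b\rangle=\gamma D_{ab}-\theta\delta_{ab}$. Provided that $F(G)\ne0$ whenever $V_G\ne0$, we obtain the exact sum rule
$$\boxed{\;\gamma D_{ab}=\theta\,\delta_{ab}-\sum_{G:\,V_G\neq0}\frac{V_G\,G_a}{2F(G)}\,\frac{\partial A}{\partial K_b}(G).\;} \tag{34}$$
It needs no separation between vibrations and jumps, and so applies to weakly corrugated potentials as well.

## III. Results for model potentials

### A. One spatial dimension

Let $V=\frac12E_b(1-\cos Gx)$, with $G=2\pi/a$ and $S=[-a/2,a/2]$. The well and the barrier share the frequency $\Omega=G\sqrt{E_b/2}$, and each of the two exits has the rate $\Gamma_j=(\lambda/2\pi)e^{-E_b/\theta}$. In terms of the angle $\vartheta=\pi-Gx$, the descent is that of a damped pendulum:
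$$\ddot\vartheta+\gamma\dot\vartheta=\Omega^2\sin\vartheta,\qquad\vartheta\sim2e^{\lambda t}\quad(t\to-\infty),\qquad\vartheta(\infty)=\pi. \tag{35}$$
With $Q=K/G$, Eq. (31) becomes $A-A_{\rm DW}\simeq e^{-E_b/\theta}\,\mathcal C(Q)$, where
$$\mathcal C(Q)=\frac{2\lambda}{\pi}\sin\pi Q\,\Big\{\tau\sin\pi Q+2\int_{-\infty}^\infty\big[\mathbf 1_{t>0}\sin\pi Q-\sin Q\vartheta(t)\big]dt\Big\}. \tag{36}$$

Integrating Eq. (35) over time gives $\int\sin\vartheta\,dt=\pi\gamma/\Omega^2$. Since $\Omega^2=\lambda(\gamma+\lambda)$,
$$\mathcal C(1)=0,\qquad\mathcal C'(1)=\frac{4\pi\gamma}{\gamma+\lambda}>0. \tag{37}$$
The correction is therefore negative just below the first diffraction condition and positive just above it. The negative lobe of $\mathcal C$ has width and depth of order $1/\ln(E_b/\theta)$, so it exceeds the remainder in Eq. (31). This accounts qualitatively for the sign change reported in Ref. 3.

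The slope can also be found without any low temperature limit. Equation (34) gives
$$A'(G)=\frac{4F(G)}{E_bG}\,(\gamma D-\theta),$$
where $F(G)=I_1(E_b/2\theta)/I_0(E_b/2\theta)$ is a ratio of modified Bessel functions. Integration by parts gives $\int_SxV'p\,dx=\theta[1-a\,p(a/2)]$, which determines $A_{\rm DW}'(G)$. The difference is exactly
$$\frac{d}{dK}(A-A_{\rm DW})\Big|_{K=G}=\frac{4F(G)}{E_bG}\,\big[\gamma D-\theta\,a\,p(a/2)\big]. \tag{38}$$
At any temperature and friction, the error changes sign at $K=G$ whenever the bracket is nonzero.

Equation (38) also provides an independent check of Eq. (31). At fixed friction and low temperature, the first term in the bracket dominates. Inserting the jump diffusion value $D=\Gamma_ja^2$ then reproduces Eq. (37).

### B. Two spatial dimensions

The non-separable potential of Ref. 3 is $V=\frac14E_b\sum_{i=1}^3[1-\cos(G_i\cdot x)]$. The $G_i$ are first-order reciprocal vectors of a triangular lattice, at $120^\circ$ to one another. The hexagonal Wigner-Seitz cell meets $V\le E_b$ only at the six bridge sites along its boundary, as required in Section II D.

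Each descent runs along a mirror line, on which $V$ equals the sinusoid of Section III A. The transverse curvature is $\Omega^2$ at the minimum and $\Omega^2/3$ at the bridge site, so each rate is $\sqrt3$ times the one-dimensional rate. If $R_1$, $R_2$ and $R_3$ are nearest neighbour vectors at $120^\circ$, then
$$A(K)-A_{\rm DW}(K)\simeq\sqrt3\,e^{-E_b/\theta}\sum_{i=1}^3\mathcal C\Big(\frac{K\cdot R_i}{2\pi}\Big), \tag{39}$$
with the same function $\mathcal C$ as in one dimension.

The diffusion tensor is isotropic, and the six first-order diffraction conditions are equivalent, with $F(G_i)>0$. The sum rule reduces to
$$\gamma D=\theta+\frac38E_b\;G_1\cdot\nabla\sqrt{A}\,\Big|_{K=G_1}. \tag{40}$$
For a known potential, the amplitude near one diffraction condition thus fixes the product $\gamma D$. The two terms nearly cancel for high barriers, so the relation is best conditioned at moderate corrugation.

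## IV. Conclusions

For Langevin motion in a periodic potential with one well per cell, the low temperature ISF has been shown to contain a single slow exponential. Its amplitude equals the anharmonic Debye-Waller factor up to an error of Arrhenius size, uniformly in friction and momentum transfer. At fixed friction, the leading error is given by Eq. (31). Evaluating it requires only the barrier height, the Hessians at the stationary points, and one noiseless trajectory per exit. At all temperatures, the slopes at the diffraction conditions obey the exact sum rule (34).

Equation (31) is asymptotic, and its numerical accuracy at the moderate barriers simulated in Ref. 3 has not been assessed here. Unlike Eqs. (14) and (34), it is not claimed for friction that vanishes with the temperature, where long jumps occur. The correction in that regime, and the extensions to memory friction and to several wells per cell, are not treated here.

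## References

1. A. P. Jardine, H. Hedgeland, G. Alexandrowicz, W. Allison and J. Ellis, Prog. Surf. Sci. **84**, 323 (2009).
2. C. T. Chudley and R. J. Elliott, Proc. Phys. Soc. **77**, 353 (1961).
3. P. S. M. Townsend and J. Ellis, "Amplitude of jump motion signatures in classical vibration-jump dynamics," J. Chem. Phys. (2018), doi:10.1063/1.5053123; arXiv:1811.09190.
4. W. Dieterich, P. Fulde and I. Peschel, Adv. Phys. **29**, 527 (1980).
5. R. Ferrando, R. Spadacini and G. E. Tommei, Phys. Rev. E **48**, 2437 (1993).
6. R. Rusch, Y. Mohebi Satalsari, A. B. Zuccolotto-Bernez, M. A. Escobedo-Sánchez and T. Franosch, arXiv:2507.11756.
7. R. Rusch and T. Franosch, arXiv:2608.12421.
8. S. Miret-Artés, arXiv:2608.03398.
9. H. A. Kramers, Physica **7**, 284 (1940); J. S. Langer, Ann. Phys. (N.Y.) **54**, 258 (1969).
10. F. Hérau, M. Hitrik and J. Sjöstrand, arXiv:1007.0838.
11. J.-F. Bony, D. Le Peutrec and L. Michel, arXiv:2201.01660.
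12. S. Lee, M. Ramil and I. Seo, arXiv:2503.12610.
13. J. Dolbeault, C. Mouhot and C. Schmeiser, Trans. Amer. Math. Soc. **367**, 3807 (2015).
14. Z. Fan, B. Li and J. Lu, arXiv:2604.10068.
15. L. Delande, arXiv:2403.00552.
16. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
17. A. Szabo, as reported in H. S. Chung, J. M. Louis and W. A. Eaton, Proc. Natl. Acad. Sci. USA **106**, 11837 (2009).
18. M. Laleman, E. Carlon and H. Orland, arXiv:1708.04487.
19. M. Hairer and G. A. Pavliotis, J. Stat. Phys. **131**, 175 (2008).
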